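\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\avg}{avg}

\title[A short proof of the QFCLT for the RCM]{A short proof of the quenched
functional central limit theorem for the random conductance model under
first moments}
\author{Claude}
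\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Steenbeck recently showed that the random walk among ergodic,
positive nearest-neighbor conductances satisfies a quenched functional central
limit theorem as soon as the conductances and their inverses are integrable.
We give a short proof, valid in all dimensions at once, that needs no Sobolev
inequality, heat-kernel bound, entropy estimate or time change. Up to an
arbitrarily small linear term, the corrector is dominated by a stationary
function of finite energy, and every such function is almost surely
$o(\sqrt t)$ along the walk.
\end{abstract}
\maketitle

\section{Quenched functional central limit theorem}

\subsection{The main result}

Fix $d\geq1$. An \emph{environment} $\omega$ assigns a conductance
$\omega(x,y)=\omega(y,x)\in(0,\infty)$ to each pair of nearest neighbors
$x\sim y$ in $\Z^d$. The set $\Omega$ of environments carries the product
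$\sigma$-algebra and the shifts $(\theta_z\omega)(x,y)=\omega(x+z,y+z)$,
$z\in\Z^d$. We draw $\omega$ from a probability measure $\PP$, with
expectation $\E$, and put
\[
  \mu^\omega(x)=\sum_{y\sim x}\omega(x,y),
  \qquad
  \nu^\omega(x)=\sum_{y\sim x}\omega(x,y)^{-1}.
\]

Given $\omega$, the \emph{variable-speed random walk} $X=(X_t)_{t\geq0}$ jumps
from $x$ to each neighbor $y$ at rate $\omega(x,y)$. Its law when started at
the origin is $P_0^\omega$. The walk satisfies a \emph{quenched functional
central limit theorem} (QFCLT) if there is a deterministic symmetric positive
semidefinite matrix $\Sigma$ with the following property. For $\PP$-a.e.\
$\omega$ and every $T>0$, the law of $(n^{-1}X_{n^2t})_{t\in[0,T]}$ under
$P_0^\omega$ converges weakly on the Skorokhod space $D([0,T],\R^d)$ to that of
$(\Sigma W_t)_{t\in[0,T]}$, where $W$ is a standard Brownian motion in $\R^d$.

This note gives a new proof of the following result of Kolesnikov and
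Steenbeck \cite[Theorem~1.1]{KS26}. Its hypotheses are in force throughout.

\begin{theorem}[QFCLT]\label{thm:main}
Suppose that $\PP$ is invariant and ergodic under the shifts, and that
\[
  \E[\mu^\omega(0)]<\infty,\qquad \E[\nu^\omega(0)]<\infty .
\]
Then $X$ satisfies a QFCLT.
\end{theorem}

\begin{remark}[Covariance matrix]
The limiting covariance $\Sigma^2$ is given by the usual formula
\eqref{eq:sigma}, and it is positive definite.
\end{remark}

The closest earlier results are the following; see \cite{Bis11} for a survey.
\begin{enumerate}
\item The invariance principle with convergence in $\PP$-probability goes back
to \cite{KV86,DFGW89}. For i.i.d.\ conductances in $d\geq2$, the QFCLT needs no
moment assumption \cite{ABDH13}.

\item For $d\leq2$, Theorem~\ref{thm:main} is proved in \cite{Bis11}. Moments
of order $p<1$ of the conductances and their inverses do not suffice
\cite{BBT16}.

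\item For $d\geq3$, the QFCLT was proved for $\mu^\omega(0)\in L^p$ and
$\nu^\omega(0)\in L^q$ with $1/p+1/q<2/d$ in \cite{ADS15}, and with
$1/p+1/q<2/(d-1)$ in \cite{BS20}. Ba and Mathieu \cite{BM15} reached first
moments for diffusions in a periodic potential, by controlling the corrector
only along the path.

\item The only earlier proof of Theorem~\ref{thm:main} for $d\geq3$ that we
know of is the one in \cite{KS26}. It establishes a Sobolev inequality weighted
by a maximal function, and deduces a heat-kernel bound for a time-changed walk.
It then bounds the range of that walk by an entropy--activity inequality, whose
proof is deferred to a separate note, and compares the walk with reflected
walks in boxes. None of these steps is needed below.
\end{enumerate}

\subsection{Reduction and proof overview}

A \emph{cocycle} is a measurable scalar- or vector-valued function $u$ on
$\Omega\times\Z^d$ such that
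\[
  u(\omega,y)-u(\omega,x)=u(\theta_x\omega,y-x)
  \qquad\text{for all }\omega,x,y.
\]
In particular $u(\omega,0)=0$. Each measurable function $f$ on $\Omega$ gives a
cocycle $Df(\omega,x)=f(\theta_x\omega)-f(\omega)$. We write
\[
  \norm{u}^2=\E\Big[\sum_{e\sim0}\omega(0,e)\abs{u(\omega,e)}^2\Big]
\]
and note that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
  \sum_{e\sim0}\E\abs{u(\omega,e)}\leq\E[\nu^\omega(0)]^{1/2}\norm{u}.
\end{equation}
We say that $f$ has \emph{finite energy} if $\norm{Df}<\infty$. No
integrability of $f$ itself is required. Finally,
$\omega_t=\theta_{X_t}\omega$ is the environment seen from the walk, and
$\bP=\PP(\dd\omega)P_0^\omega(\dd X)$ is the joint law of environment and walk,
with expectation $\bE$.

We start, as \cite{KS26} does, from the corrector method
\cite{Koz85,KV86,DFGW89}. The facts we need from it are standard, see
\cite[Section~2.1]{ADS15}. Their usual proofs are recalled in
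Section~\ref{sec:classical} for completeness.

\begin{lemma}[Classical inputs]\label{lem:classical}\leavevmode
\begin{enumerate}
\item[(i)] Under $\bP$, the walk does not explode, and $(\omega_t)_{t\geq0}$ is
a stationary, reversible and ergodic Markov process.
\item[(ii)] There is an $\R^d$-valued cocycle $\chi$, the \emph{corrector},
with the following two properties. First, $\norm{\chi}<\infty$, and
$\norm{\chi-D\phi_k}\to0$ for some bounded measurable
$\phi_k\colon\Omega\to\R^d$. Second, the process $M_t=X_t-\chi(\omega,X_t)$
satisfies a QFCLT with a positive definite $\Sigma$.
\end{enumerate}
\end{lemma}

Since $X_t=M_t+\chi(\omega,X_t)$, Theorem~\ref{thm:main} reduces to the next
statement.

\begin{proposition}[The corrector is negligible along the walk]\label{prop:main}
For $\PP$-a.e.\ $\omega$ and all $T,\eta>0$,
\[
  \lim_{n\to\infty}
  P_0^\omega\Big(\sup_{t\leq n^2T}\abs{\chi(\omega,X_t)}>\eta n\Big)=0 .
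\]
\end{proposition}

Let $Q_n=[-n,n]^d\cap\Z^d$, and let $\avg$ denote the arithmetic mean. The only
information on the growth of $\chi$ that we use is the following known
consequence of the ergodic theorem \cite[Proposition~2.9]{ADS15}. We include a
short proof.

\begin{lemma}[Sublinearity on average]\label{lem:average}
Put $a_n(\omega)=\avg_{x\in Q_n}\abs{\chi(\omega,x)}$. Then $a_n/n\to0$
$\PP$-almost surely.
\end{lemma}

The proof of Proposition~\ref{prop:main} consists of two further lemmas. The
first does not involve the walk, and the second does not involve the corrector.

\begin{lemma}[Two-point bound]\label{lem:twopoint}
For every $\epsilon>0$ there is a function $f\colon\Omega\to[0,\infty)$ of
finite energy such that, for $\PP$-a.e.\ $\omega$,
\begin{equation}\label{eq:twopoint}
  \abs{\chi(\omega,x)}\leq\epsilon\abs{x}+f(\omega)+f(\theta_x\omega)
  \qquad\text{for all }x\in\Z^d .
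\end{equation}
\end{lemma}

\begin{lemma}[Finite energy along the walk]\label{lem:energy}
If $f\colon\Omega\to[0,\infty)$ has finite energy, then
\[
  \lim_{t\to\infty}\frac1{\sqrt t}\sup_{s\leq t}f(\omega_s)=0
  \qquad\bP\text{-almost surely.}
\]
\end{lemma}

Together they give $\abs{\chi(\omega,X_t)}\leq\epsilon\abs{X_t}+o(\sqrt t)$
almost surely, and the term $\epsilon\abs{X_t}$ can be absorbed. In particular,
no a priori bound on the range of the walk is required.

For Lemma~\ref{lem:twopoint}, comparing averages around $0$ and around $x$
gives \eqref{eq:twopoint} with some finite function in place of $f$. We know
nothing about the size of that function. However, an infimal convolution
replaces it by one whose increment along an edge exceeds that of $\chi$ by at
most $\epsilon$, and which therefore has finite energy.

For Lemma~\ref{lem:energy}, we cut $f$ into dyadic layers. The stationary
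process crosses the layer $[2^k,2^{k+1}]$ within time of order $4^k$ with
probability at most a constant times the energy of that layer. These energies
are summable. Thus an estimate under $\bP$ yields an almost sure statement, and
by Fubini's theorem an almost sure statement is automatically quenched.

The tools have well-known origins. Two-point inequalities resembling
\eqref{eq:twopoint} are familiar from Haj{\l}asz \cite{Haj96}, and comparing
the corrector between good sites is an idea of Berger and Biskup \cite{BB07}.
The infimal convolution is McShane's formula \cite{McS34}, used here in the
spirit of Lipschitz truncation \cite{AF84}. The maximal inequality
\eqref{eq:LZ} comes from the forward--backward martingale decomposition of
Lyons and Zheng \cite{LZ88}, and the dyadic layers are Maz'ya's truncation, see
\cite{Haj01}. These last two also appear in \cite{KS26}, for reflected walks
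and for the Sobolev inequality respectively, as does the approximation of
$\chi$ by $D\phi_k$. A relative of Lemma~\ref{lem:energy} for transient chains
is proved in \cite{ALP99}. What this note adds is the reduction of the theorem
to Lemmas~\ref{lem:twopoint} and~\ref{lem:energy}.

\section{Proofs}

\subsection{Sublinearity on average}

We use Wiener's ergodic theorem \cite[Chapter~6]{Kre85}: if $h\in L^1(\PP)$,
then $\avg_{x\in Q_j}h(\theta_x\omega)\to\E[h]$ almost surely as $j\to\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Fix $k$, and put $u=\chi-D\phi_k$ and
$h(\omega)=\sum_{z\in Q_1}\abs{u(\omega,z)}$. Each $z\in Q_1$ is joined to $0$
by at most $d$ edges. So the cocycle property, shift invariance and
\eqref{eq:L1} give $\E[h]\leq C\norm{u}$ with
$C=d\,3^d\,\E[\nu^\omega(0)]^{1/2}$.

Let $U$ be uniform on $(-1,1)^d$, and let $Y_j$ be the lattice point nearest to
$(j+\frac12)U$. Then $Y_j$ is uniform on $Q_j$, $Y_0=0$, and
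$Y_{j+1}-Y_j\in Q_1$. Telescoping gives
$\abs{u(\omega,Y_n)}\leq\sum_{j<n}h(\theta_{Y_j}\omega)$. Taking the
expectation over $U$, we obtain
\[
  a_n(\omega)\leq2\sup\abs{\phi_k}
  +\sum_{j=0}^{n-1}\avg_{x\in Q_j}h(\theta_x\omega).
\]
By the ergodic theorem, $\limsup_n a_n/n\leq\E[h]\leq C\norm{\chi-D\phi_k}$
almost surely. Now let $k\to\infty$.
\end{proof}

\subsection{The two-point bound}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
After setting $\chi=0$ on a shift-invariant null set, we may assume that
$a_n(\omega)/n\to0$ for every $\omega$. Put $\delta=\epsilon/(1+2^{d+1})$ and
\[
  S(\omega)=2^d\sup_{n\geq0}\,\big(a_n(\omega)-\delta n\big)\in[0,\infty).
\]
Given $x$, let $n=\abs{x}_\infty\leq\abs{x}$, and average the inequality
$\abs{\chi(\omega,x)}\leq\abs{\chi(\omega,z)}+\abs{\chi(\theta_x\omega,z-x)}$
over $z\in Q_n$. Since $Q_n-x\subset Q_{2n}$ and
$\abs{Q_{2n}}\leq2^d\abs{Q_n}$, we get
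\begin{equation}\label{eq:S}
  \abs{\chi(\omega,x)}
  \leq a_n(\omega)+2^da_{2n}(\theta_x\omega)
  \leq\epsilon\abs{x}+S(\omega)+S(\theta_x\omega).
\end{equation}

We now replace $S$ by a function of finite energy. Consider the metric
\[
  \rho^\omega(x,y)=\epsilon\abs{x-y}+\abs{\chi(\omega,x)-\chi(\omega,y)}
\]
on $\Z^d$, and define
$f(\omega)=\inf_{y\in\Z^d}[\rho^\omega(0,y)+S(\theta_y\omega)]$. This function
is measurable, and $0\leq f\leq S<\infty$. By the cocycle property,
\begin{equation}\label{eq:f}
  f(\theta_x\omega)=\inf_{z\in\Z^d}\big[\rho^\omega(x,z)+S(\theta_z\omega)\big].
\end{equation}
The right-hand side is $1$-Lipschitz in $x$ with respect to $\rho^\omega$.
Hence $\abs{Df(\omega,e)}\leq\epsilon+\abs{\chi(\omega,e)}$ for $e\sim0$, and
\[
  \norm{Df}\leq\epsilon\,\E[\mu^\omega(0)]^{1/2}+\norm{\chi}<\infty .
\]

To check \eqref{eq:twopoint}, take any $y,z\in\Z^d$. Inequality \eqref{eq:S},
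applied in the environment $\theta_y\omega$ at the point $z-y$, gives
\[
  \abs{\chi(\omega,z)-\chi(\omega,y)}
  \leq\epsilon\big(\abs{y}+\abs{x}+\abs{x-z}\big)
  +S(\theta_y\omega)+S(\theta_z\omega).
\]
Adding $\abs{\chi(\omega,y)}+\abs{\chi(\omega,x)-\chi(\omega,z)}$ to both sides
and using the triangle inequality, we find
\[
  \abs{\chi(\omega,x)}
  \leq\epsilon\abs{x}
  +\big[\rho^\omega(0,y)+S(\theta_y\omega)\big]
  +\big[\rho^\omega(x,z)+S(\theta_z\omega)\big].
\]
Take the infimum over $y$ and $z$, and use \eqref{eq:f}.
\end{proof}

\subsection{Finite energy along the walk}

\begin{lemma}[Lyons--Zheng inequality]
For bounded measurable $g\colon\Omega\to\R$ and $T>0$,
\begin{equation}\label{eq:LZ}
  \bE\Big[\sup_{t\leq T}\abs{g(\omega_t)-g(\omega_0)}^2\Big]
  \leq9\,T\norm{Dg}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Lg(\omega)=\sum_{e\sim0}\omega(0,e)Dg(\omega,e)$ and, for $0\leq t\leq T$,
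\begin{align*}
  N_t&=g(\omega_t)-g(\omega_0)-\int_0^tLg(\omega_s)\,\dd s,\\
  \widehat N_t&=g(\omega_{T-t})-g(\omega_T)-\int_{T-t}^TLg(\omega_s)\,\dd s .
\end{align*}
By Dynkin's formula, $N$ is a locally square-integrable martingale under
$P_0^\omega$, with
$\langle N\rangle_T=\int_0^T\sum_{e\sim0}\omega_s(0,e)Dg(\omega_s,e)^2\,\dd s$.
Doob's inequality and stationarity give
\[
  \bE\Big[\sup_{t\leq T}N_t^2\Big]\leq4\,\bE\langle N\rangle_T=4T\norm{Dg}^2 .
\]
The process $\widehat N$ is the same functional of the reversed path
$(\omega_{T-t})_{t\leq T}$, so by reversibility it obeys the same bound.
(Making the reversed path right-continuous almost surely does not change the
supremum.) The integrals cancel in the identity
\[
  2\big(g(\omega_t)-g(\omega_0)\big)=N_t+\widehat N_{T-t}-\widehat N_T ,
\]
and \eqref{eq:LZ} follows from the triangle inequality in $L^2(\bP)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
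For $k\geq0$ let $g_k=\min\{(f-2^k)^+,2^k\}$. Then $\abs{Dg_k(\omega,e)}$ is
the length of the part of $[2^k,2^{k+1}]$ that lies between $f(\omega)$ and
$f(\theta_e\omega)$. So $\sum_k\abs{Dg_k}\leq\abs{Df}$ pointwise, and therefore
$\sum_k\norm{Dg_k}^2\leq\norm{Df}^2$.

Fix an integer $K\geq1$. Applying \eqref{eq:LZ} to $g_k$ with $T=K4^k$ and
summing over $k$, we get
\[
  \bE\Big[\sum_{k\geq0}4^{-k}\sup_{s\leq K4^k}
  \abs{g_k(\omega_s)-g_k(\omega_0)}^2\Big]\leq9K\norm{Df}^2<\infty .
\]
Hence, almost surely, the $k$th term of the series is less than $1$ for all
large $k$. Also $g_k(\omega_0)=0$ for all large $k$, because $f(\omega_0)$ is
finite. For such $k$ and all $s\leq K4^k$ we thus have $g_k(\omega_s)<2^k$,
which means $f(\omega_s)<2^{k+1}$. Choosing $k$ with $K4^{k-1}<t\leq K4^k$, we
conclude that
\[
  \limsup_{t\to\infty}\frac1{\sqrt t}\sup_{s\leq t}f(\omega_s)
  \leq\frac4{\sqrt K}\qquad\bP\text{-almost surely.}
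\]
Let $K\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}]
For $\epsilon\in\{\frac12,\frac13,\frac14,\dots\}$ let $f_\epsilon$ be given by
Lemma~\ref{lem:twopoint}. By Lemma~\ref{lem:energy} and Fubini's theorem,
$\PP$-a.e.\ $\omega$ is such that
$\sup_{s\leq t}f_\epsilon(\omega_s)=o(\sqrt t)$ holds $P_0^\omega$-almost
surely for all these $\epsilon$. Fix such an $\omega$ for which, in addition,
\eqref{eq:twopoint} holds for each $f_\epsilon$ and the rescaled $M$ converges
as in Lemma~\ref{lem:classical}(ii).

Insert $x=X_t$ in \eqref{eq:twopoint} and use
$\abs{X_t}\leq\abs{M_t}+\abs{\chi(\omega,X_t)}$. Since $\epsilon\leq\frac12$,
this gives
\[
  \sup_{t\leq n^2T}\abs{\chi(\omega,X_t)}
  \leq2\epsilon\sup_{t\leq n^2T}\abs{M_t}
  +4\sup_{t\leq n^2T}f_\epsilon(\omega_t).
\]
The last term is $o(n)$ almost surely, so
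\[
  \limsup_{n\to\infty}
  P_0^\omega\Big(\sup_{t\leq n^2T}\abs{\chi(\omega,X_t)}>\eta n\Big)
  \leq\limsup_{n\to\infty}
  P_0^\omega\Big(\frac1n\sup_{t\leq n^2T}\abs{M_t}>\frac{\eta}{4\epsilon}\Big).
\]
The variables $n^{-1}\sup_{t\leq n^2T}\abs{M_t}$ converge in law, so they are
tight, and the right-hand side tends to $0$ as $\epsilon\to0$. This proves
Proposition~\ref{prop:main}.

Thus the uniform distance on $[0,T]$ between $n^{-1}X_{n^2\cdot}$ and
$n^{-1}M_{n^2\cdot}$ tends to $0$ in $P_0^\omega$-probability. The two
processes therefore have the same limit $\Sigma W$ in $D([0,T],\R^d)$, which is
Theorem~\ref{thm:main}.
\end{proof}

\subsection{The classical inputs}\label{sec:classical}

Nothing in this section is new. We use the martingale functional central limit
theorem in the following form \cite[Section~VIII.3]{JS03}. Let $M^n$ be locally
square-integrable martingales in $\R^d$ started at $0$. Suppose that, for all
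$t,\delta>0$ and in probability, $\langle M^n\rangle_t\to t\Sigma^2$ and the
compensator of
$\sum_{s\leq t}\abs{\Delta M^n_s}^2\mathbf 1\{\abs{\Delta M^n_s}>\delta\}$
tends to $0$. Then $M^n$ converges in law to $\Sigma W$ in the Skorokhod
topology.

\begin{proof}[Proof of Lemma~\ref{lem:classical}]
(i) Let $(\xi_j)$ be the jump chain of $X$. Shift invariance gives
$\E[\sum_{e\sim0}\omega(0,e)g(\theta_e\omega)]=\E[\mu^\omega(0)g(\omega)]$ for
bounded $g$. So $(\theta_{\xi_j}\omega)$ is stationary when started from the
finite measure $\mu^\omega(0)\PP(\dd\omega)$, which is equivalent to $\PP$. By
Poincar\'e recurrence, $\sum_j1/\mu^\omega(\xi_j)=\infty$ almost surely, and
this excludes explosion.

The transition probabilities of $X$ satisfy
$p_t^\omega(0,x)=p_t^\omega(x,0)=p_t^{\theta_x\omega}(0,-x)$. Hence
$\E[h(\omega)\sum_xp_t^\omega(0,x)g(\theta_x\omega)]$ is symmetric in the
bounded functions $g$ and $h$. This gives reversibility and, with $h=1$,
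stationarity. Since $p_t^\omega(0,x)>0$ for all $x$ and $t>0$, an invariant set
of the process $(\omega_t)$ is shift-invariant up to a null set, and so has
probability $0$ or $1$.

(ii) Consider the Hilbert space of $\R^d$-valued functions on
$\Omega\times\{e:e\sim0\}$ with norm $\norm{\cdot}$. Because
$\E[\mu^\omega(0)]<\infty$, it contains $(\omega,e)\mapsto e$ and every $D\phi$
with $\phi\colon\Omega\to\R^d$ bounded and measurable. Let $\chi$ be the
orthogonal projection of the former onto the closure of the latter. Choose
bounded $\phi_k$ with $D\phi_k\to\chi$ in norm and almost surely. By summing
along paths, $D\phi_k(\omega,x)$ converges for all $x\in\Z^d$ on a
shift-invariant set of full measure. The limit, set to $0$ off this set,
extends $\chi$ to a cocycle.

Let $\Phi(\omega,x)=x-\chi(\omega,x)$, so that $M_t=\Phi(\omega,X_t)$. For
bounded $\phi$, orthogonality, shift invariance and the identity
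$\Phi(\theta_{-e}\omega,e)=-\Phi(\omega,-e)$ give
\[
  0=\E\Big[\sum_{e\sim0}\omega(0,e)\,\Phi(\omega,e)\cdot D\phi(\omega,e)\Big]
  =-2\,\E\Big[\phi(\omega)\cdot\sum_{e\sim0}\omega(0,e)\,\Phi(\omega,e)\Big].
\]
Thus $\sum_{e\sim0}\omega(0,e)\Phi(\omega,e)=0$ almost surely, and by the
cocycle property $\Phi(\omega,\cdot)$ is harmonic for the walk at every site.
So for $\PP$-a.e.\ $\omega$, $M$ is a locally square-integrable martingale
under $P_0^\omega$, with $\langle M\rangle_t=\int_0^tV(\omega_s)\,\dd s$. Here
\begin{equation}\label{eq:sigma}
  V(\omega)=\sum_{e\sim0}\omega(0,e)\,\Phi(\omega,e)\Phi(\omega,e)^{\mathsf T},
  \qquad\text{and we set}\qquad\Sigma^2=\E[V].
\end{equation}

Let $M^n_t=n^{-1}M_{n^2t}$. By (i) and Birkhoff's theorem,
$\langle M^n\rangle_t\to t\Sigma^2$ for all $t$, $\bP$-almost surely. The
compensator in the second hypothesis equals
$n^{-2}\int_0^{n^2t}w_{\delta n}(\omega_s)\,\dd s$, where
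\[
  w_R(\omega)=\sum_{e\sim0}\omega(0,e)\abs{\Phi(\omega,e)}^2
  \,\mathbf 1\{\abs{\Phi(\omega,e)}>R\}.
\]
Almost surely, its upper limit is at most $t\,\E[w_R]$ for every integer $R$,
and so it is $0$. By Fubini's theorem, both hypotheses hold under $P_0^\omega$
for $\PP$-a.e.\ $\omega$. Hence $M$ satisfies a QFCLT.

Finally, $\E[D\phi_k(\omega,e)]=0$ and \eqref{eq:L1} give
$\E[\Phi(\omega,e)]=e$. For $v\in\R^d\setminus\{0\}$, the Cauchy--Schwarz
inequality then yields
\[
  v\cdot\Sigma^2v
  =\sum_{e\sim0}\E\big[\omega(0,e)(v\cdot\Phi(\omega,e))^2\big]
  \geq\sum_{e\sim0}\frac{(v\cdot e)^2}{\E[\omega(0,e)^{-1}]}>0 .\qedhere
\]
\end{proof}

\subsection*{Disclosure of AI use}
The argument and the text of this note were produced by the AI system Claude.

\end{document}
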